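# A short proof of the Koley–Vallet error estimate for fractional conservation laws with noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Koley and Vallet on the convergence rate of a semi-discrete monotone scheme for degenerate fractional conservation laws with multiplicative noise. The proof starts from the definition of entropy solution. It uses no viscous approximation, no doubling of the time variable and no uniqueness theorem. It gives the rate $h^{\min(1/2,\,1-\lambda)}$ for every $\lambda\in(0,1)$, which also removes the logarithm from the known bound at $\lambda=1/2$.

## 1. Setting and result

### 1.1 The equation

On $(0,T)\times\mathbb R^d$ consider

$$
du+\operatorname{div}f(u)\,dt=\mathcal L[A(u)]\,dt+\sigma(u)\cdot dW,\qquad u(0)=u_0. \tag{1}
$$

Here $W=(W_n)_{n\ge1}$ is a sequence of independent Brownian motions on a filtered probability space satisfying the usual conditions. For each $r>0$ we write $\mathcal L=\mathcal L_r+\mathcal L^r$, where

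$$
\begin{aligned}
\mathcal L_r\phi(x)&=\int_{|z|\le r}\big(\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\big)\,\mu(dz),\\
\mathcal L^r\phi(x)&=\int_{|z|>r}\big(\phi(x+z)-\phi(x)\big)\,\mu(dz).
\end{aligned}
$$

We assume the following.

* $\mu$ is a symmetric measure on $\mathbb R^d\setminus\{0\}$ with $\int\min(|z|,1)^2\,d\mu<\infty$. The *fractional case* $\mathcal L=-(-\Delta)^\lambda$ is $\mu(dz)=d_\lambda|z|^{-d-2\lambda}dz$ with $0<\lambda<1$.
* $f:\mathbb R\to\mathbb R^d$, $A:\mathbb R\to\mathbb R$ and $\sigma:\mathbb R\to\ell^2$ are Lipschitz and vanish at $0$. The function $A$ is nondecreasing, with Lipschitz constant $L_A$.
* $u_0\in L^2(\mathbb R^d)\cap BV(\mathbb R^d)$ is deterministic. As in [5], $BV\subset L^1$; the estimates of [14] also use $\|u_0\|_1$.

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$ and set $\operatorname{sgn}0=0$. Let $\Theta$ be the set of nonnegative $\theta\in C^1([0,T])$ that vanish near $T$.

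An *entropy solution* ([5, Definition 1.2], [14, Definition 2.1]) is a predictable process with $\mathbb E\int_0^T\|u\|_2^2\,dt<\infty$ that satisfies a family of entropy inequalities. We use only the following ones. Let $r>0$, $\theta\in\Theta$ and $0\le\psi\in C_c^\infty(\mathbb R^d)$. Let $S\ge0$ be smooth and convex, with $S''$ compactly supported. Then, almost surely,

$$
\begin{aligned}
0\le{}&\theta(0)\int S(u_0)\psi\,dx+\int_0^T\theta'\int S(u)\psi\,dx\,dt\\
&+\int_0^T\theta\Big(\Gamma[S]+\frac12\int S''(u)|\sigma(u)|^2\psi\,dx\Big)dt
+\int_0^T\theta\Big(\int S'(u)\sigma(u)\psi\,dx\Big)\cdot dW,
\end{aligned}\tag{2}
$$

where

$$
\Gamma[S]=\int\Big\{\Big(\int_0^uS'f'\Big)\cdot\nabla\psi+\Big(\int_0^uS'A'\Big)\mathcal L_r\psi+S'(u)\,\mathcal L^r[A(u)]\,\psi\Big\}dx .
$$

The lower limit $0$ may be replaced by any number, since $\nabla\psi$ and $\mathcal L_r\psi$ have compact support and integral zero.

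### 1.2 The scheme

Let $h>0$, $R=[-h/2,h/2)^d$ and $R_\alpha=h\alpha+R$ for $\alpha\in\mathbb Z^d$. A *grid function* $v$ takes a constant value $v_\alpha$ on each cell $R_\alpha$.

The numerical fluxes $F_i(a,b)$, $1\le i\le d$, are nondecreasing in $a$ and nonincreasing in $b$. They are $L_F$-Lipschitz in each variable and satisfy $F_i(a,a)=f_i(a)$. For a bounded grid function $v$ put

$$
\begin{aligned}
\mathcal Cv(y)&=\frac1h\sum_{i=1}^d\Big[F_i\big(v(y-he_i),v(y)\big)-F_i\big(v(y),v(y+he_i)\big)\Big],\\
\mathcal Dv(y)&=h^{-d}\int_{R_\alpha}\mathcal L^{h/2}[A(v)](x)\,dx\qquad(y\in R_\alpha),
\end{aligned}
$$

and $\mathcal B=\mathcal C+\mathcal D$. The numerical solution $u_h$ of [14] is the grid function solving

$$
du_h=\mathcal Bu_h\,dt+\sigma(u_h)\cdot dW,\qquad u_h(0)|_{R_\alpha}=h^{-d}\int_{R_\alpha}u_0\,dx. \tag{3}
$$

In [14] the equation is printed with $-\operatorname{div}f$, whereas the scheme discretizes $+\operatorname{div}f$. In (1) we have made the signs agree.

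### 1.3 The theorem

**Theorem.** *Let $u\in L^1(\Omega\times(0,T)\times\mathbb R^d)$ be an entropy solution of (1), and put*

$$
\nu_h=L_F\,h+L_A\int\min(|z|,h)^2\,\mu(dz).
$$

*Then $u$ has a representative in $C([0,T];L^1(\Omega\times\mathbb R^d))$, and for all $h>0$ and $t\in[0,T]$,*

$$
\mathbb E\|u(t)-u_h(t)\|_1\le C_d\,TV(u_0)\big(h+\sqrt{t\,\nu_h}\big), \tag{4}
$$

*where $C_d$ depends only on $d$.*

In the fractional case, scaling shows that the integral in $\nu_h$ is a constant times $h^{2-2\lambda}$. Hence, for $h\le1$,

$$
\sup_{0\le t\le T}\mathbb E\|u(t)-u_h(t)\|_1\le C\,h^{\min(1/2,\,1-\lambda)}. \tag{5}
$$

The BV entropy solution considered in [14] is integrable by definition, so the theorem applies to it. In fact every entropy solution is integrable under our assumptions; see the final remark.

### 1.4 Previous results and what is new

Koley and Vallet [14, Theorem 2.1] treat the fractional case. They assume in addition that $u_0$ is bounded and that $\sigma$ has compact support. For small $h$ they bound the left side of (5) by a constant times

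$$
h^{1/2}\quad(\lambda<\tfrac12),\qquad h^{1/2}|\log h|\quad(\lambda=\tfrac12),\qquad h^{1-\lambda}\quad(\lambda>\tfrac12).
$$

Thus (5) contains their theorem. Their rates, including the logarithm, match the deterministic rates of Cifani and Jakobsen [7]. For $A=0$, the rate $h^{1/2}$ is due to Kuznetsov [16] without noise and to Koley, Majee and Vallet [13] with noise. Well-posedness of (1) in the fractional case is due to Bhauryal, Koley and Vallet [5]. Behera and Majee [4] later proved convergence of a splitting scheme, without a rate.

The only earlier proof of the Koley–Vallet theorem that we know is the original one. It compares $u_h$ with a mollified viscous approximation and doubles both space and time. The resulting fifteen terms are taken through five ordered limits, using lemmas from [3, 5], and a spatial cutoff is then removed.

The new proof replaces this by two observations.

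1. **The Kružkov constant may be an Itô process** (Proposition 2). This follows from (2) by a scalar product rule. At each point the numerical solution is an Itô process, so it can be inserted directly. This step disposes of the noise and the smooth entropies before any estimate on the nonlocal term is needed. The main obstacle in [14], that Kato's inequality fails for smooth entropies, therefore does not arise.

2. **The scheme rounds jumps to the lattice without bias** (formulas (10) and (11)). The whole nonlocal error is then a second-order Taylor remainder of one function. In [14] the rounding error is bounded at first order, which produces the logarithm.

We use several earlier ideas. Doubling in space and optimizing the mollifier are due to Kružkov [15] and Kuznetsov [16]. The discrete entropy flux is that of Crandall and Majda [8], and Kato's inequality for large jumps comes from [1, 6]. Averaging over the Kružkov constant against a mollifier is used in [3, 14].

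Related ideas include random Kružkov constants [12], the Itô product rule for kinetic solutions [9], and direct comparison of an entropy solution with a scheme [2]. The second observation is related to couplings of Lévy measures [11] and to quadrature by linear interpolation [10].

No result of these papers is used below. We need only Itô's formula, the Burkholder–Davis–Gundy inequality, and the standard bound

$$
\|\phi(\cdot+p)-\phi\|_1\le|p|\,TV(\phi)\qquad(p\in\mathbb R^d). \tag{6}
$$

## 2. An Itô process as Kružkov constant

Write $\mathbb L^2$ for the real or $\ell^2$-valued predictable processes that are square integrable on $\Omega\times(0,T)$.

**Lemma 1.** *Let $X,a,b\in\mathbb L^2$ and $X_0\in\mathbb R$. Suppose that for each $\theta\in\Theta$, almost surely,*

$$
X_0\theta(0)+\int_0^T(X\theta'+a\theta)\,dt+\int_0^T\theta\,b\cdot dW\ge0 .
$$

*Let $Y\ge0$ satisfy $dY=c\,dt+g\cdot dW$, with $c,g\in\mathbb L^2$ and $Y(0)$ deterministic. Suppose that $Y$ vanishes on a fixed neighbourhood of $T$. Then*

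$$
X_0Y(0)+\mathbb E\int_0^T(Xc+aY+b\cdot g)\,dt\ge0. \tag{7}
$$

*Proof.* Let $Z(t)=X_0+\int_0^ta\,ds+\int_0^tb\cdot dW$. After integration by parts, the hypothesis reads

$$
\int_0^T(X-Z)\,\theta'\,dt\ge0 .
$$

Since $\Theta$ is separable in the $C^1$ norm, almost surely this holds for all $\theta\in\Theta$ at once. We may therefore take, path by path, $\theta(t)=\tau^{-1}\int_t^{t+\tau}Y\,ds$, where $\tau>0$ and $Y,c,g$ are extended by zero beyond $T$. Then

$$
\theta'(t)=\frac1\tau\int_t^{t+\tau}c\,ds+\frac1\tau\int_t^{t+\tau}g\cdot dW .
$$

Because $X-Z$ is adapted, the last term is orthogonal to $(X-Z)(t)$ in $L^2(\Omega)$ for almost every $t$. The first term tends to $c$ in $L^2(\Omega\times(0,T))$ as $\tau\to0$. Hence

$$
\mathbb E\int_0^T(X-Z)\,c\,dt\ge0 .
$$

Itô's product rule gives

$$
0=\mathbb E[Z(T)Y(T)]=X_0Y(0)+\mathbb E\int_0^T(Zc+aY+b\cdot g)\,dt .
$$

Adding the last two formulas proves (7). ∎

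Let $j=j_\varepsilon$ be a standard even mollifier on $\mathbb R$, supported in $[-\varepsilon,\varepsilon]$. Put $\eta=|\cdot|*j$ and $\beta=\eta*j$. Both functions are smooth, nonnegative, convex and $1$-Lipschitz. As $\varepsilon\to0$, we have $\beta\to|\cdot|$ uniformly and $\beta'\to\operatorname{sgn}$ at every point. The function $\beta''=2j*j$ is $O(1/\varepsilon)$ and is supported in $[-2\varepsilon,2\varepsilon]$. Therefore

$$
0\le\beta''(s-s')\,|\sigma(s)-\sigma(s')|^2\le C\varepsilon\qquad(s,s'\in\mathbb R). \tag{8}
$$

Let $q(s,k)=\operatorname{sgn}(s-k)(f(s)-f(k))$. For fixed $r>0$, a function $u$ of $x$, and real numbers $V,G$, define

$$
\mathcal K(u,V,G;\psi)=\int\Big\{q(u,V)\cdot\nabla\psi+|A(u)-A(V)|\,\mathcal L_r\psi
+\operatorname{sgn}(u-V)\big(\mathcal L^r[A(u)]-G\big)\psi\Big\}dx .
$$

**Proposition 2.** *Let $u$ be an entropy solution. Let $V$ be a real process with*

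$$
dV=G\,dt+\sigma(V)\cdot dW,
$$

*where $V(0)$ is deterministic, $G\in\mathbb L^2$ and $\mathbb E\int_0^TV^4\,dt<\infty$. Then for all $r>0$, $\theta\in\Theta$ and $0\le\psi\in C_c^\infty(\mathbb R^d)$,*

$$
-\int_0^T\theta'\,\mathbb E\int|u-V|\psi\,dx\,dt\le\theta(0)\int|u_0-V(0)|\psi\,dx+\int_0^T\theta\,\mathbb E\,\mathcal K(u,V,G;\psi)\,dt .
$$

*Proof.* Fix $k\in\mathbb R$. Inequality (2) with $S=\eta(\cdot-k)$ is the hypothesis of Lemma 1 for

$$
X=\int\eta(u-k)\psi\,dx,\qquad X_0=\int\eta(u_0-k)\psi\,dx,
$$

$$
a=\Gamma[\eta(\cdot-k)]+\frac12\int\eta''(u-k)|\sigma(u)|^2\psi\,dx,\qquad b=\int\eta'(u-k)\sigma(u)\psi\,dx .
$$

Take $Y=\theta\,j(V-k)$. By Itô's formula,

$$
c=\theta'j(V-k)+\theta j'(V-k)G+\tfrac12\theta j''(V-k)|\sigma(V)|^2,\qquad g=\theta j'(V-k)\sigma(V).
$$

All these processes lie in $\mathbb L^2$, because $\mathcal L^r$ is bounded on $L^2(\mathbb R^d)$ and $\eta''$ and $j$ have compact support. So (7) holds.

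We integrate (7) over $k\in\mathbb R$. The products $Xc$, $aY$ and $b\cdot g$ vanish unless $|k-V|\le\varepsilon$, and they are bounded by $C_\varepsilon(1+\|u\|_2^2+V^4+G^2)$. Thus Fubini's theorem applies. We use the identity

$$
\int\eta^{(m)}(s-k)\,j^{(n)}(V-k)\,dk=(-1)^n\beta^{(m+n)}(s-V)
$$

and the linearity of $\Gamma[S]$ in $S'$. The three terms containing $\sigma$ combine into a square, and we obtain

$$
\begin{aligned}
0\le{}&\theta(0)\int\beta(u_0-V(0))\psi\,dx+\mathbb E\int_0^T\theta'\int\beta(u-V)\psi\,dx\,dt\\
&+\mathbb E\int_0^T\theta\Big(\Gamma[\beta(\cdot-V)]-G\int\beta'(u-V)\psi\,dx\Big)dt\\
&+\frac12\,\mathbb E\int_0^T\theta\int\beta''(u-V)\,|\sigma(u)-\sigma(V)|^2\psi\,dx\,dt .
\end{aligned}
$$

Let $\varepsilon\to0$. The last line tends to zero by (8). In $\Gamma$ take $V$ as the lower limit of integration, and note that

$$
\int_V^u\beta'(s-V)f'(s)\,ds\to q(u,V),\qquad\int_V^u\beta'(s-V)A'(s)\,ds\to|A(u)-A(V)| .
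$$

Since $|\beta'|\le1$, dominated convergence gives the claim. ∎

## 3. The variation of the numerical solution

Suppose that $v\le w$ are bounded grid functions with $v(y)=w(y)$. The monotonicity of $F_i$ and $A$ gives $\mathcal Cv(y)\le\mathcal Cw(y)$ and $\mathcal Dv(y)\le\mathcal Dw(y)$.

For arbitrary bounded grid functions $v,w$, apply this to the ordered pairs in $v\wedge w\le v,w\le v\vee w$. In each of the cases $v(y)>w(y)$, $v(y)<w(y)$ and $v(y)=w(y)$, it gives

$$
\operatorname{sgn}(v-w)\,(\mathcal Bv-\mathcal Bw)\le\mathcal B(v\vee w)-\mathcal B(v\wedge w). \tag{9}
$$

The same inequality holds with $\mathcal C$ in place of $\mathcal B$. Also, the definitions show that $\int\mathcal Bv\,dy=0$ for every integrable grid function $v$.

**Lemma 3.** *Problem (3) has a unique solution $v=u_h$ with $\sup_{\alpha,t}\mathbb E|v_\alpha(t)|^2<\infty$. It belongs to $C([0,T];L^1(\Omega\times\mathbb R^d))$, and $v_\alpha(t)$ and $(\mathcal Bv)_\alpha(t)$ are bounded in $L^4(\Omega)$. Moreover,*

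$$
\mathbb E\,TV(v(t))\le d\,TV(u_0),\qquad\|v(0)-u_0\|_1\le2^d\sqrt d\,h\,TV(u_0).
$$

*Proof.* We have $\mathcal B0=0$. Since $\mu(|z|>h/2)<\infty$, there is a summable sequence $\kappa\ge0$, depending on $h$, such that

$$
|(\mathcal Bv-\mathcal Bw)_\alpha|\le\sum_\gamma\kappa_\gamma|v_{\alpha+\gamma}-w_{\alpha+\gamma}| .
$$

Consider the Banach space of families of adapted processes $v_\alpha\in C([0,T];L^4(\Omega))$ with finite norm

$$
\sum_\alpha\sup_{t\le T}e^{-Nt}\|v_\alpha(t)\|_{L^4(\Omega)} .
$$

By the Minkowski and Burkholder–Davis–Gundy inequalities, the Picard map of (3) acts on this space with Lipschitz constant at most $\|\kappa\|_{\ell^1}/N+C\operatorname{Lip}(\sigma)/\sqrt N$. It is a contraction for large $N$. This gives a solution with the stated continuity and moments. The same estimate with $\sup_\alpha$ and $L^2$ in place of $\sum_\alpha$ and $L^4$ gives uniqueness.

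The translate $w=v(\cdot+he_i)$ solves the same equation. Apply Itô's formula to $\beta(v_\alpha-w_\alpha)$, take expectations, and let $\varepsilon\to0$ using (8). This gives

$$
\mathbb E|v_\alpha-w_\alpha|(t)=|v_\alpha-w_\alpha|(0)+\mathbb E\int_0^t\operatorname{sgn}(v_\alpha-w_\alpha)(\mathcal Bv-\mathcal Bw)_\alpha\,ds .
$$

Sum over $\alpha$; the sums converge absolutely. The right side of (9) has integral zero, so

$$
\mathbb E\|v(t)-w(t)\|_1\le\|v(0)-w(0)\|_1\le\|u_0-u_0(\cdot+he_i)\|_1\le h\,TV(u_0).
$$

For grid functions, $TV(v)=h^{-1}\sum_i\|v(\cdot+he_i)-v\|_1$, and the variation bound follows. The last assertion follows from (6) and

$$
\|v(0)-u_0\|_1\le h^{-d}\int_{[-h,h]^d}\|u_0(\cdot+p)-u_0\|_1\,dp .\qquad∎
$$

## 4. The consistency error

This section is deterministic. From now on $r=h/2$.

Let $[x]$ be the centre of the cell containing $x$. For $z\in\mathbb R^d$ and $\xi\in R$, put $z_\xi=[z+\xi]\in h\mathbb Z^d$. If $v$ is a grid function and $y\in R_\alpha$, then $v(h\alpha+\xi+z)=v(y+z_\xi)$. Therefore

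$$
\mathcal Dv(y)=\int_{|z|>r}\int_R\big(A(v(y+z_\xi))-A(v(y))\big)\,\frac{d\xi}{h^d}\,\mu(dz). \tag{10}
$$

The function $[x]-x$ is $h\mathbb Z^d$-periodic with mean zero. Since $z_\xi-z=\big([z+\xi]-(z+\xi)\big)+\xi$, we get

$$
\int_R(z_\xi-z)\,d\xi=0,\qquad|z_\xi-z|\le\sqrt d\,h. \tag{11}
$$

**Lemma 4.** *Let $u\in L^1(\mathbb R^d)$, let $v$ be an integrable grid function, and let $0\le\rho\in C_c^\infty(\mathbb R^d)$. Put $M=TV(v)\|\nabla\rho\|_1$. Then*

$$
\int\mathcal K\big(u,v(y),\mathcal Bv(y);\rho(\cdot-y)\big)\,dy\le2d\,\nu_hM. \tag{12}
$$

*Proof.* Each term on the left is a double integral in $(x,y)$. Its integrand has $L^1$ norm at most $C(\|u\|_1+\|v\|_1)$, with $C$ independent of $u$ and $v$.

Let

$$
Q_i(a,b;k)=F_i(a\vee k,b\vee k)-F_i(a\wedge k,b\wedge k).
$$

Then $Q_i(a,a;k)=q_i(k,a)$. Also $Q_i$ is $L_F$-Lipschitz in $a$ and in $b$, because $|a\vee k-a'\vee k|+|a\wedge k-a'\wedge k|=|a-a'|$. Define

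$$
H_0(x,y)=|A(u(x))-A(v(y))|,\qquad H_i(x,y)=Q_i\big(v(y),v(y+he_i);u(x)\big)\quad(1\le i\le d).
$$

For $0\le i\le d$ and $p\in\mathbb R^d$, let

$$
P_i(p)=\iint H_i(x,y+p)\,\rho(x-y)\,dx\,dy=\iint H_i(x,y)\,\rho(x-y+p)\,dx\,dy .
$$

The second expression shows that $P_i$ is smooth, with

$$
\nabla P_i(p)=\iint H_i(x,y+p)\,\nabla\rho(x-y)\,dx\,dy .
$$

Put $\Lambda_0=L_A$ and $\Lambda_i=2L_F$ for $i\ge1$. By (6),

$$
\int\sup_x|H_i(x,y+p)-H_i(x,y)|\,dy\le\Lambda_i\,|p|\,TV(v).
$$

Hence $|\nabla P_i(p)-\nabla P_i(0)|\le\Lambda_iM|p|$, and the Taylor remainder satisfies

$$
T_i(p):=P_i(p)-P_i(0)-p\cdot\nabla P_i(0)\le\tfrac12\Lambda_iM|p|^2. \tag{13}
$$

We split the left side of (12) into three parts.

*Convection.* Inequality (9) for $\mathcal C$, with $w$ equal to the constant $u(x)$, gives

$$
-\operatorname{sgn}(u(x)-v(y))\,\mathcal Cv(y)\le\frac1h\sum_{i=1}^d\big(H_i(x,y-he_i)-H_i(x,y)\big).
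$$

Integrated against $\rho(x-y)$, the $i$-th term on the right becomes

$$
\frac{P_i(-he_i)-P_i(0)}h=-\partial_iP_i(0)+\frac{T_i(-he_i)}h .
$$

So the terms of (12) containing $q$ and $\mathcal C$ add up to at most

$$
\sum_{i=1}^d\Big\{\iint\big(q_i(u(x),v(y))-H_i(x,y)\big)\,\partial_i\rho(x-y)\,dx\,dy+\frac{T_i(-he_i)}h\Big\}.
$$

We have $|q_i(u(x),v(y))-H_i(x,y)|\le L_F|v(y+he_i)-v(y)|$. By (6) and (13), the sum is at most $2d\,L_F\,hM$.

*Small jumps.* By the definition of $\mathcal L_r$, this part equals

$$
\iint H_0(x,y)\,\mathcal L_r\rho(x-y)\,dx\,dy=\int_{|z|\le r}T_0(z)\,\mu(dz).
$$

*Large jumps.* Since $A$ is nondecreasing,

$$
\operatorname{sgn}(u(x)-v(y))\big(A(u(x))-A(v(y))\big)=H_0(x,y).
$$

Together with (10), this gives

$$
\operatorname{sgn}(u(x)-v(y))\big(\mathcal L^r[A(u)](x)-\mathcal Dv(y)\big)
\le\int_{|z|>r}\int_R\big(H_0(x+z,y+z_\xi)-H_0(x,y)\big)\frac{d\xi}{h^d}\,\mu(dz).
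$$

Integrate against $\rho(x-y)$, and in the first term on the right translate both $x$ and $y$ by $-z$. The right side becomes

$$
\int_{|z|>r}\int_R\big(P_0(z_\xi-z)-P_0(0)\big)\frac{d\xi}{h^d}\,\mu(dz)
=\int_{|z|>r}\int_RT_0(z_\xi-z)\,\frac{d\xi}{h^d}\,\mu(dz),
$$

because the linear term integrates to zero by (11).

For $|z|\le r$ we have $|z|=\min(|z|,h)$. For $|z|>r$ we have $|z_\xi-z|^2\le dh^2\le4d\min(|z|,h)^2$. By (13), the two jump parts together are at most

$$
2d\,L_AM\int\min(|z|,h)^2\,\mu(dz).
$$

Adding the convective part proves (12). ∎

## 5. Proof of the theorem

Let $v=u_h$. For $\delta>0$ let $\rho$ be a standard even mollifier supported in $\{|x|\le\delta\}$, so that $\|\nabla\rho\|_1=c_d/\delta$. Put

$$
\Phi(t)=\mathbb E\iint|u(t,x)-v(t,y)|\,\rho(x-y)\,dx\,dy,
$$

and let $\Phi_0$ be the same integral formed with $u_0$ and $v(0)$.

For each $y$, Lemma 3 allows us to apply Proposition 2 with

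$$
V(t)=v(t,y),\qquad G(t)=\mathcal Bv(t,y),\qquad\psi=\rho(\cdot-y),\qquad r=h/2 .
$$

Integrate the result over $y\in\mathbb R^d$. Fubini's theorem applies because $u,v\in L^1(\Omega\times(0,T)\times\mathbb R^d)$. Lemmas 4 and 3 give

$$
-\int_0^T\theta'\,\Phi\,dt\le\theta(0)\Phi_0+\frac{2d^2c_d\,\nu_h\,TV(u_0)}{\delta}\int_0^T\theta\,dt\qquad(\theta\in\Theta).
$$

Letting $\theta$ approximate $\mathbf 1_{[0,t]}$, we obtain at every Lebesgue point $t$ of $\Phi$

$$
\Phi(t)\le\Phi_0+2d^2c_d\,TV(u_0)\,\frac{t\nu_h}\delta .
$$

By (6) and Lemma 3,

$$
\mathbb E\|u(t)-v(t)\|_1\le\Phi(t)+d\,\delta\,TV(u_0),\qquad\Phi_0\le\big(2^d\sqrt d\,h+d\,\delta\big)TV(u_0).
$$

Hence, for almost every $t$ and all rational $\delta>0$,

$$
\mathbb E\|u(t)-u_h(t)\|_1\le C_d\,TV(u_0)\Big(h+\delta+\frac{t\nu_h}\delta\Big).
$$

Taking the infimum over $\delta$, and doubling $C_d$, proves (4) for almost every $t$.

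It remains to pass to every $t$. By dominated convergence, $\nu_h\to0$ as $h\to0$. The triangle inequality and (4) bound $\mathbb E\|u_h(t)-u_{h'}(t)\|_1$ for almost every $t$, and hence for every $t$ by continuity. So $(u_h)$ is Cauchy in $C([0,T];L^1(\Omega\times\mathbb R^d))$ as $h\to0$. Its limit equals $u(t)$ for almost every $t$ and is the required representative. For this representative both sides of (4) are continuous in $t$, so (4) holds on all of $[0,T]$. ∎

In [5, Remark 1.1], the value $u(t)$ at every time is fixed by weak continuity in $L^2(\Omega\times\mathbb R^d)$. That representative coincides with ours. Indeed, testing the two against a bounded function with bounded support in $x$ gives continuous functions of $t$ that agree almost everywhere.

**Remark (integrability is automatic).** This remark is not needed for the theorem of [14]. Let $u$ be any entropy solution, fix $\rho$ and $r$, and put $m(t)=\rho*\mathbb E|u(t)|$. Then $m\in L^2((0,T)\times\mathbb R^d)$.

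Apply Proposition 2 with $V=G=0$ and $\psi=\rho(\cdot-y)$. For a large ball $B$ centred at $0$ we have $|\nabla\rho|+|\mathcal L_r\rho|\le C\,\mathbf 1_B*\rho$. Thus, almost everywhere,

$$
m(t)\le\rho*|u_0|+\int_0^t\pi*m(s)\,ds,
$$

where $\pi=C'\mathbf 1_B\,dz+L_A\mathbf 1_{\{|z|>r\}}\,\mu$ is a finite measure. Iterate this inequality. The $n$-th remainder has $L^2$ norm at most $(T\pi(\mathbb R^d))^n\|m\|_{L^2}/n!$, which tends to zero. Hence

$$
m(t)\le\sum_{n\ge0}\frac{t^n}{n!}\,\pi^{*n}*\rho*|u_0|,
$$

and $\mathbb E\|u(t)\|_1\le e^{t\pi(\mathbb R^d)}\|u_0\|_1$ for almost every $t$.

So the theorem applies to every entropy solution with initial datum $u_0$. Each of them is the limit of $u_h$, and uniqueness follows as a corollary.

## References

1. N. Alibaud, *Entropy formulation for fractal conservation laws*, J. Evol. Equ. 7 (2007).
2. C. Bauzet, V. Castel, J. Charrier, *Existence and uniqueness result for an hyperbolic scalar conservation law with a stochastic force using a finite volume approximation*, J. Hyperbolic Differ. Equ. 17 (2020).
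3. C. Bauzet, G. Vallet, P. Wittbold, *The Cauchy problem for conservation laws with a multiplicative stochastic perturbation*, J. Hyperbolic Differ. Equ. 9 (2012).
4. S. R. Behera, A. K. Majee, *Convergence of an operator splitting scheme for fractional conservation laws with Lévy noise*, arXiv:2212.02041.
5. N. Bhauryal, U. Koley, G. Vallet, *A fractional degenerate parabolic-hyperbolic Cauchy problem with noise*, J. Differential Equations 284 (2021); arXiv:2008.03141.
6. S. Cifani, E. R. Jakobsen, *Entropy solution theory for fractional degenerate convection-diffusion equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011).
7. S. Cifani, E. R. Jakobsen, *On numerical methods and error estimates for degenerate fractional convection-diffusion equations*, Numer. Math. 127 (2014); arXiv:1201.6079.
8. M. G. Crandall, A. Majda, *Monotone difference approximations for scalar conservation laws*, Math. Comp. 34 (1980).
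9. A. Debussche, J. Vovelle, *Scalar conservation laws with stochastic forcing*, J. Funct. Anal. 259 (2010).
10. F. del Teso, J. Endal, E. R. Jakobsen, *Robust numerical methods for nonlocal (and local) equations of porous medium type. Part II: Schemes and experiments*, arXiv:1804.04985.
11. N. Guillen, C. Mou, A. Święch, *Coupling Lévy measures and comparison principles for viscosity solutions*, arXiv:1805.06955.
12. K. H. Karlsen, E. B. Storrøsten, *On stochastic conservation laws and Malliavin calculus*, J. Funct. Anal. 272 (2017); arXiv:1507.05518.
13. U. Koley, A. K. Majee, G. Vallet, *A finite difference scheme for conservation laws driven by Lévy noise*, IMA J. Numer. Anal. 38 (2018).
14. U. Koley, G. Vallet, *On the rate of convergence of a numerical scheme for fractional conservation laws with noise*, arXiv:2202.10811.
15. S. N. Kružkov, *First order quasilinear equations in several independent variables*, Math. USSR Sb. 10 (1970).
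16. N. N. Kuznetsov, *Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation*, USSR Comput. Math. Math. Phys. 16 (1976).
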